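\documentclass[a4paper,UKenglish]{lipics-v2019}

\usepackage{amsmath,amssymb,stmaryrd}

\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\sol}[1]{\mathit{sol}({#1})}
\newcommand{\interval}[1]{\underline{#1}}
\newcommand{\lub}{\bigsqcup}
\newcommand{\cone}[1]{{\downarrow}{#1}}
\newcommand{\Pow}[1]{\mathbf{2}^{#1}}

\title{The Game for Systems of Fixpoint Equations, Directly from Knaster-Tarski}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{The Game for Systems of Fixpoint Equations, Directly from Knaster-Tarski}
\authorrunning{Claude}
\Copyright{Claude}
\keywords{fixpoint equation systems, complete lattices, parity games}
\ccsdesc{Theory of computation~Logic and verification}
\nolinenumbers

\begin{document}

\maketitle

\begin{abstract}
  Baldan, K\"onig and Padoan showed that the solution of a system of
  least and greatest fixpoint equations over an arbitrary complete
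  lattice is described by a parity game, the powerset game. Their proof
  transfers the system to a second lattice and then invokes an earlier
  theorem on continuous lattices, which is proved with ordinal
  approximants. We give a direct proof whose only prerequisite is the
  Knaster-Tarski theorem. It is one induction on the equations, treats
  correctness and completeness together, and also shows that the game is
  determined. It uses no ordinals, no ranking of positions and no change
  of lattice.
\end{abstract}

\section{Introduction}

Many verification problems ask whether a given lattice element lies below
the solution of a system of equations in which least and greatest
fixpoints are nested. For the $\mu$-calculus the lattice consists of sets
of states, for behavioural equivalences of relations, and for quantitative
logics of real-valued functions.

Baldan, K\"onig and Padoan~\cite{BKP20,BKP24} proved that one game answers
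this question over every complete lattice: a basis element $b$ is below
the $i$-th component of the solution exactly when the existential player
wins their \emph{powerset game} from $(b,i)$. Games of this kind have been
used to compute nested fixpoints in quasipolynomial time~\cite{HS21}, to
solve first-order fixpoint logics~\cite{KU26} and to construct witnesses
for bounds on fixpoints~\cite{KM26}.

The proof in~\cite[\S6.1]{BKP20} has two layers. A theory of approximation
moves the system, along a Galois insertion, to the powerset of the basis.
The result is then read off from the game theorem for continuous
lattices~\cite[Theorem~4.8]{BKMP19}. Most of the work is in this second
layer, which needs the way-below relation, $\mu$- and $\nu$-approximants
indexed by vectors of ordinals, and separate arguments for correctness and
completeness.

Here both layers are replaced by a single induction. We eliminate the
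variables one at a time (\S\ref{se:systems}) and show that the function
obtained after $k$ eliminations tells who wins the game that is stopped at
the first index above $k$ (\S\ref{se:games}). In the inductive step, one
player is content to visit index $k$ forever, and simply restarts a
strategy at each visit. The other player has to make progress, which is
what ordinals are normally used to measure. We do not measure it. The set
of positions won by this player yields a pre-fixpoint or a post-fixpoint,
and the Knaster-Tarski theorem says that the set is large enough.

The theorem is that of~\cite{BKP20}, with no added hypothesis. The devices
in the proof have classical precedents, above all Venema's unfolding
game~\cite{Ven} and Zielonka's induction on priorities~\cite{Zie98}; we
discuss them in \S\ref{se:conclusion}.

\section{Preliminaries and Notation}

Throughout, $(L,\sqsubseteq)$ is a complete lattice with a \emph{basis}
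$B \subseteq L$. This means that $l = \lub \cone{l}$ for every $l \in L$,
where $\cone{l} = \{ b \in B \mid b \sqsubseteq l \}$. Note that
$\cone{l}$ contains basis elements only.

\begin{theorem}[Knaster-Tarski~\cite{Tar55}]
  \label{th:tarski}
  A monotone function $g \colon L \to L$ has a least fixpoint $\mu g$ and
  a greatest fixpoint $\nu g$. If $g(y) \sqsubseteq y$ then
  $\mu g \sqsubseteq y$, and if $y \sqsubseteq g(y)$ then
  $y \sqsubseteq \nu g$.
\end{theorem}

In particular, $\mu g$ and $\nu g$ depend monotonically on $g$.

We put $\interval{m} = \{1,\ldots,m\}$. Tuples are written in boldface and
ordered pointwise, and $\vec{z}[k:=y]$ is $\vec{z}$ with its $k$-th
component replaced by $y$. The components of a tuple-valued function
$\vec{h}$ are written $h_i$. For $\vec{X} \in (\Pow{B})^m$ we let
$\lub \vec{X} = (\lub X_1, \ldots, \lub X_m)$. As usual for games on
infinite boards, we assume the axiom of choice, which lets us pick a
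winning strategy for each winning position.

\section{Systems of Fixpoint Equations and Their Partial Solutions}
\label{se:systems}

We first recall the setting of~\cite{BKP20}.

\begin{definition}[system of equations, solution]
  \label{de:solution}
  A \emph{system} $E$ over $L$ is a list of equations
  $x_i =_{\eta_i} f_i(x_1,\ldots,x_m)$, $i \in \interval{m}$, with
  $f_i \colon L^m \to L$ monotone and $\eta_i \in \{\mu,\nu\}$. We
  abbreviate it to $\vec{x} =_{\vec{\eta}} \vec{f}(\vec{x})$. Deleting the
  last equation and fixing $x_m$ to $y \in L$ gives a system $E[x_m:=y]$.
  The \emph{solution} $\sol{E} \in L^m$ is the empty tuple if $m=0$, and
  otherwise
  \[
    \sol{E} = (\sol{E[x_m:=s_m]},\, s_m),
    \quad\text{where}\quad
    s_m = \eta_m \bigl(\lambda y.\, f_m(\sol{E[x_m:=y]},\, y)\bigr).
  \]
\end{definition}

Fix such a system, with solution $\vec{s}$. It is convenient to run the
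recursion from the first equation upwards, solving for one variable and
substituting the result in all right-hand sides. This formulation is
standard, and serves as the definition of the solution in~\cite{KU26}.

\begin{definition}[partial solutions]
  \label{de:partial}
  The functions $\vec{f}^0,\ldots,\vec{f}^m \colon L^m \to L^m$ are given
  by $\vec{f}^0 = \vec{f}$ and
  \[
    \vec{f}^k(\vec{z}) = \vec{h}(\eta_k h_k),
    \quad\text{where}\quad
    \vec{h}(y) = \vec{f}^{k-1}(\vec{z}[k:=y]).
  \]
\end{definition}

\begin{lemma}[partial solutions and solution]
  \label{le:partial}
  Each $\vec{f}^k$ is well defined and monotone, and $\vec{f}^m$ is
  constant with value $\vec{s}$.
\end{lemma}

\begin{proof}
  The first claim follows by induction, since $\mu g$ and $\nu g$ are
  monotone in $g$. For the second, let $\vec{t}^k(\vec{z}) \in L^m$
  consist of the solution of the first $k$ equations, with $x_j$ fixed to
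  $z_j$ for $j>k$, followed by $z_{k+1},\ldots,z_m$. Then
  $\vec{t}^0(\vec{z}) = \vec{z}$, and Definition~\ref{de:solution} reads
  \[
    \vec{t}^k(\vec{z}) = \vec{t}^{k-1}(\vec{z}[k:=c]),
    \quad\text{where}\quad
    c = \eta_k \bigl(\lambda y.\, f_k(\vec{t}^{k-1}(\vec{z}[k:=y]))\bigr).
  \]
  Hence $\vec{f}^k = \vec{f} \circ \vec{t}^k$ by induction, and
  $\vec{f}^m(\vec{z}) = \vec{f}(\vec{s})$. Finally
  $\vec{f}(\vec{s}) = \vec{s}$: the last component agrees because $s_m$ is
  a fixpoint, and the others by induction on $m$, applied to
  $E[x_m:=s_m]$.
\end{proof}

\section{Solving Systems of Equations via Games with Exits}
\label{se:games}

\subsection{The Games}

\begin{definition}[powerset game~\cite{BKP20}]
  The \emph{powerset game} of $E$ is played in rounds by $\exists$ and
  $\forall$. A round starts at a position
  $(b,i) \in B \times \interval{m}$ and has two moves:
  \begin{itemize}
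  \item $\exists$ chooses $\vec{X} \in (\Pow{B})^m$ such that
    $b \sqsubseteq f_i(\lub \vec{X})$;
  \item $\forall$ chooses the next position $(b',j)$, subject to
    $b' \in X_j$.
  \end{itemize}
  A player who cannot move loses. An infinite play is won by $\exists$ if
  the largest index $j$ visited infinitely often has $\eta_j = \nu$, and
  by $\forall$ if it has $\eta_j = \mu$.
\end{definition}

We say that a player \emph{wins a game from} a position if that player has
a winning strategy there. Strategies may depend on the history of the
play.

In $\vec{f}^k$ the variables with index above $k$ are still parameters. In
the corresponding game these indices are exits.

\begin{definition}[game with exits]
  Let $0 \leq k \leq m$ and $\vec{Z} \in (\Pow{B})^m$. The game
  $G_k(\vec{Z})$ is the powerset game with one further rule: when
  $\forall$ moves to a position $(b',j)$ with $j>k$, the play stops. It is
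  then won by $\exists$ if $b' \in Z_j$, and by $\forall$ otherwise.
\end{definition}

The new rule does not apply to the initial position, which may have any
index. Thus $G_0(\vec{Z})$ consists of a single round, while
$G_m(\vec{Z})$ is the powerset game.

\subsection{Correctness and Completeness}

Let us say that a tuple $\vec{l} \in L^m$ \emph{awards} the position
$(b,i)$ to $\exists$ if $b \sqsubseteq l_i$, and to $\forall$ otherwise.

\begin{proposition}[winners of the games with exits]
  \label{pr:exits}
  Let $0 \leq k \leq m$ and $\vec{Z} \in (\Pow{B})^m$. Each player wins
  $G_k(\vec{Z})$ from all positions that $\vec{f}^k(\lub \vec{Z})$ awards
  to that player.
\end{proposition}

\begin{proof}
  We use induction on $k$, for all $\vec{Z}$ at once.

  Let $k=0$. If $b \sqsubseteq f_i(\lub \vec{Z})$, then $\exists$ wins
  from $(b,i)$ by playing $\vec{Z}$. Otherwise, by monotonicity of $f_i$,
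  any legal move $\vec{X}$ has $X_j \not\subseteq Z_j$ for some $j$, and
  $\forall$ wins by choosing $(b',j)$ with $b' \in X_j \setminus Z_j$.

  Let $k>0$. Put $\vec{h}(y) = \vec{f}^{k-1}((\lub \vec{Z})[k:=y])$ and
  $c = \eta_k h_k$, so that $\vec{f}^k(\lub \vec{Z}) = \vec{h}(c)$. Write
  \[
    G = G_k(\vec{Z})
    \qquad\text{and}\qquad
    H(Y) = G_{k-1}(\vec{Z}[k:=Y]) \quad\text{for } Y \subseteq B.
  \]
  Call a move of $\forall$ to a position $(b,k)$ a \emph{return}. Then
  $H(Y)$ is $G$ stopped at the first return, where $\exists$ wins iff
  $b \in Y$. Plays without a return have the same winner in both games,
  and the winner of a play of $G$ does not depend on what happened before
  a return. By the inductive hypothesis, each player wins $H(Y)$ from the
  positions that $\vec{h}(\lub Y)$ awards to that player.

  Let $P = \exists$ if $\eta_k = \nu$ and $P = \forall$ if
  $\eta_k = \mu$, and let $Q$ be the opponent of $P$.

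  \medskip\noindent
  \emph{Player $P$.}
  From a position that $\vec{h}(c)$ awards to $P$, let $P$ follow a
  winning strategy for $H(\cone{c})$. There is one since
  $\lub \cone{c} = c$. If a return to $(b,k)$ occurs, it is a win for $P$
  in $H(\cone{c})$, so $b \sqsubseteq c$ if $P=\exists$ and
  $b \not\sqsubseteq c$ if $P=\forall$. As $c = h_k(c)$, the position
  $(b,k)$ is again awarded to $P$ by $\vec{h}(c)$, and $P$ starts afresh
  in the same way. If there are finitely many returns, the last strategy
  started wins the play. If there are infinitely many, $k$ is the largest
  index visited infinitely often, and $P$ wins by the choice of $P$.

  \medskip\noindent
  \emph{Player $Q$.}
  Let $U = \{ b \in B \mid Q \text{ wins } G \text{ from } (b,k) \}$. Put
  $Y = U$ if $Q=\exists$ and $Y = B \setminus U$ if $Q=\forall$, and let
  $y = \lub Y$. In $H(Y)$ a return to $(b,k)$ is a win for $Q$ exactly
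  when $b \in U$. So $Q$ can win $G$ by following a winning strategy for
  $H(Y)$ and switching, at the first return if there is one, to a winning
  strategy for $G$. Therefore
  \begin{equation}
    \label{eq:Q}
    Q \text{ wins } G \text{ from all positions that } \vec{h}(y)
    \text{ awards to } Q.
  \end{equation}
  We apply~\eqref{eq:Q} to the positions of index $k$, take joins, and use
  Theorem~\ref{th:tarski}.
  \begin{itemize}
  \item If $Q = \exists$, we get $\cone{h_k(y)} \subseteq Y$. Hence
    $h_k(y) \sqsubseteq y$, and so $c = \mu h_k \sqsubseteq y$.
  \item If $Q = \forall$, we get $Y \subseteq \cone{h_k(y)}$. Hence
    $y \sqsubseteq h_k(y)$, and so $y \sqsubseteq \nu h_k = c$.
  \end{itemize}
  In both cases, as $\vec{h}$ is monotone, a position awarded to $Q$ by
  $\vec{h}(c)$ is also awarded to $Q$ by $\vec{h}(y)$. By~\eqref{eq:Q},
  $Q$ wins $G$ from it.
\end{proof}

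The theorem of Baldan, K\"onig and Padoan is the case $k=m$.

\begin{theorem}[correctness and completeness]
  \label{th:main}
  Let $L$ be a complete lattice with basis $B$, let $\vec{s}$ be the
  solution of a system of $m$ equations over $L$, and let $b \in B$ and
  $i \in \interval{m}$. Then $\exists$ wins the powerset game from $(b,i)$
  iff $b \sqsubseteq s_i$, and $\forall$ wins it iff
  $b \not\sqsubseteq s_i$.
\end{theorem}

\begin{proof}
  For any $\vec{Z}$, the game $G_m(\vec{Z})$ is the powerset game, and
  $\vec{f}^m(\lub \vec{Z}) = \vec{s}$ by Lemma~\ref{le:partial}. So
  Proposition~\ref{pr:exits} gives both ``if'' statements. The converses
  follow, since the two players cannot both win from the same position.
\end{proof}

It matters that exits are given by arbitrary sets of basis elements rather
than by lattice elements. When $Q=\exists$, the proof offers $\forall$
only the set $Y$, whose members are winning by definition. It never has to
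pass from $b \sqsubseteq \lub Y$ to an individual member of $Y$, which is
the kind of step that calls for the way-below relation.

\begin{example}[a lattice that is not continuous]
  We borrow from~\cite{BKMP19} the lattice consisting of the chain
  $0 < 1 < \cdots < \omega$ and an element $a$ with $0 < a < \omega$ that
  is incomparable with the positive integers. Take $B = L \setminus \{0\}$
  and the equation $x =_\mu f(x)$, where $f(n) = n+1$ and
  $f(a) = f(\omega) = \omega$. Its solution is $\omega$. Player $\exists$
  wins from $1$ by playing $\emptyset$, and from $n+1$ by playing $\{n\}$.
  She then wins from $a$ and from $\omega$ by playing $\{1,2,\ldots\}$,
  although neither is below a member of this set. The set $\cone{\omega}$
  has the same join, but if she always played it, $\forall$ would win by
  answering $\omega$ forever.
\end{example}

\section{Conclusion}
\label{se:conclusion}

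The game characterisation of~\cite{BKP20} comes down to an analysis of one
round and two ways of combining strategies: restarting at every return,
and switching at the first one. Continuous lattices, approximants and the
transfer along a Galois insertion can all be dropped. The approximation
theorem of~\cite{BKP20} keeps its independent interest, and
Appendix~\ref{se:approx} shows that partial solutions shorten its proof as
well.

The closest precedent for our inductive step is the analysis of the
unfolding game in Venema's lecture notes~\cite{Ven}. That game concerns a
single monotone function on a powerset. The ideas of staying inside a
fixpoint, and of showing that a winning region is a pre- or post-fixpoint,
come from there. Distinguishing the player favoured by the top priority,
and starting from the winning region of the opponent, is familiar from
proofs of the determinacy of parity games~\cite{Tho97,Zie98}. Parity games
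with exits are analysed inductively by Santocanale~\cite{San02} and
compositionally by Watanabe, Eberhart, Asada and Hasuo~\cite{WEAH21}. Our
contribution is the inductive statement of Proposition~\ref{pr:exits},
which lets these ideas work for both players, for a whole system and in an
arbitrary lattice. The rule governing the moves of $\exists$ is consulted
only in its base case.

Another route to Theorem~\ref{th:main} would keep the transfer to a
powerset and replace~\cite{BKMP19} by the classical correspondence between
the $\mu$-calculus and parity games~\cite{EJ91,AN01,Ven}. This requires
the transfer, a translation between the games, and a proof of the
classical correspondence, itself an induction over nested fixpoints or an
argument with ordinal signatures. The proof above consists of the
induction alone, and assumes neither determinacy nor a duality principle.

Ordinals remain useful for other purposes. They underlie the progress
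measures of~\cite{HSC16,BKMP19}, and they give positional strategies.
Neither is part of Theorem~\ref{th:main}, and our proof does not construct
them.

\appendix

\section{Approximation via Partial Solutions}
\label{se:approx}

Nothing above depends on this appendix. We reprove the soundness theorem
on which the approximation theory of~\cite[\S4]{BKP20} is built. As in the
original, the proof is an induction on the equations. Partial solutions
let us treat all components together, and two standard fixpoint arguments
take the place of the transfinite inductions.

\begin{theorem}[sound concretisation~\cite{BKP20}]
  Let $\vec{x} =_{\vec{\eta}} \vec{f}(\vec{x})$ and
  $\vec{x} =_{\vec{\eta}} \vec{g}(\vec{x})$ be systems of $m$ equations
  over complete lattices $(C,\sqsubseteq)$ and $(A,\leq)$, with solutions
  $\vec{s}^C$ and $\vec{s}^A$. Let $\gamma_i \colon A \to C$ be monotone
  for $i \in \interval{m}$, and put
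  $\Gamma(\vec{a}) = (\gamma_1(a_1),\ldots,\gamma_m(a_m))$. Suppose that
  $\vec{f} \circ \Gamma \sqsubseteq \Gamma \circ \vec{g}$, and that
  $\gamma_i$ preserves the top element and meets of downward directed sets
  whenever $\eta_i = \nu$. Then $\vec{s}^C \sqsubseteq \Gamma(\vec{s}^A)$.
\end{theorem}

\begin{proof}
  By Lemma~\ref{le:partial} it suffices to show
  $\vec{f}^k \circ \Gamma \sqsubseteq \Gamma \circ \vec{g}^k$ for all $k$.
  The case $k=0$ is the hypothesis. For $k>0$ fix $\vec{a} \in A^m$ and
  put
  \[
    \vec{h}(y) = \vec{f}^{k-1}(\Gamma(\vec{a})[k:=y]), \quad
    \vec{h}'(y) = \vec{g}^{k-1}(\vec{a}[k:=y]), \quad
    c = \eta_k h_k, \quad c' = \eta_k h'_k.
  \]
  Induction gives
  $\vec{h} \circ \gamma_k \sqsubseteq \Gamma \circ \vec{h}'$. So the
  required inequality $\vec{h}(c) \sqsubseteq \Gamma(\vec{h}'(c'))$
  follows once we know that $c \sqsubseteq \gamma_k(c')$.

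  If $\eta_k = \mu$, this holds by Theorem~\ref{th:tarski}, as
  $h_k(\gamma_k(c')) \sqsubseteq \gamma_k(h'_k(c')) = \gamma_k(c')$.

  If $\eta_k = \nu$, let
  $S = \{ y \in A \mid h'_k(y) \leq y \text{ and } c \sqsubseteq
  \gamma_k(y) \}$. Meets of pre-fixpoints are pre-fixpoints, so by the
  assumption on $\gamma_k$ the set $S$ contains the top element and is
  closed under meets of chains. It is also closed under $h'_k$, because
  for $y \in S$ we have
  $c = h_k(c) \sqsubseteq h_k(\gamma_k(y)) \sqsubseteq \gamma_k(h'_k(y))$.
  By Zorn's lemma $S$ has a minimal element $y$, which must then be a
  fixpoint of $h'_k$. Thus $y \leq c'$ and
  $c \sqsubseteq \gamma_k(y) \sqsubseteq \gamma_k(c')$.
\end{proof}

\end{document}
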